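# Embedding interval exchanges in piecewise isometries: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Peres and Rodrigues proved that almost every interval exchange of genus $g\ge 2$ embeds isometrically and non-trivially in planar piecewise isometries, for a $g$-dimensional set of rotation vectors. We give a short proof of their theorem. Instead of constructing the invariant curve, we construct its tangent angle, which satisfies a linear equation, and then integrate once. We also show that the curves contain no segment or circle arc, and that they are $C^1$ but not $C^2$ on any interval.

## 1. Introduction

### Definitions

We follow [PR]. Let $\mathcal A$ be an alphabet of $d$ letters. An *interval exchange transformation* (IET) is a bijection $f$ of an interval $I=[0,\ell)$, partitioned into intervals $I_\alpha=[a_\alpha,a_\alpha+\lambda_\alpha)$ for $\alpha\in\mathcal A$, such that
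$$f(x)=x+\tau_\alpha\qquad(x\in I_\alpha).$$
It is determined by the length vector $\lambda\in\mathbb R_+^{\mathcal A}$ and a permutation, which we assume irreducible. Its *genus* $g$ is that of the associated translation surface, and depends only on the permutation.

A *piecewise isometry* (PWI) with *rotation vector* $\theta\in\mathbb T^{\mathcal A}=\mathbb R^{\mathcal A}/2\pi\mathbb Z^{\mathcal A}$ is a map $T:X\to X$, where $X\subset\mathbb C$ is partitioned into convex sets $X_\alpha$ and
$$T(z)=e^{i\theta_\alpha}z+\eta_\alpha\qquad(z\in X_\alpha)$$
for some $\eta_\alpha\in\mathbb C$. As in [PR], $T$ need not be injective.

An *embedding* of $f$ in $(X,T)$ is a map $\gamma:I\to X$ that is a homeomorphism onto its image and satisfies $\gamma(I_\alpha)\subset X_\alpha$ and $\gamma\circ f=T\circ\gamma$. It is *isometric* if $\gamma|_{[0,x]}$ has length $x$ for every $x$. It is *trivial* if it is piecewise linear or piecewise a parametrized circle arc. Segments and arcs always have positive length.

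We write $\|\cdot\|$ for the maximum norm on $\mathbb R^{\mathcal A}$ and for its operator norm, the largest absolute row sum.

### The theorem

**Theorem.** *Fix an irreducible permutation of genus $g\ge2$. For Lebesgue-almost every $\lambda$ there are a $g$-dimensional subspace $E\subset\mathbb R^{\mathcal A}$ and $\delta\in(0,1]$ with the following property. For every $\theta$ in the $g$-dimensional submanifold*
$$\mathcal W=\{\,v \bmod 2\pi\;:\;v\in E\setminus\mathbb R\tau,\ \|v\|<\delta\,\}\subset\mathbb T^{\mathcal A}$$
*there are a map $\gamma_\theta:I\to\mathbb C$ and a non-empty family $\mathcal F_\theta$ of PWIs with rotation vector $\theta$ such that:*

*(a) $\gamma_\theta$ is an isometric embedding of $f$ in every $(X,T)\in\mathcal F_\theta$. The curve $\gamma_\theta(I)$ is $T$-invariant and is the graph of a Lipschitz function.*

*(b) $\gamma_\theta(I)$ contains no line segment and no circle arc. In particular $\gamma_\theta$ is non-trivial, and $\gamma_\theta(I)$ is not a union of segments or arcs.*

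This contains the main theorem of Peres and Rodrigues and its more precise form [PR, Theorem 5.11]. We use the numbering of the arXiv version. The space $E$ is the same as theirs, and $\mathcal F_\theta$ is defined in the same way as their family of "$\theta$-adapted" PWIs.

### Previous work

Polygonal invariant curves carrying IETs were found by Ashwin and Goetz [AG], and later by Cockram, Ashwin and Rodrigues [CAR]. Ashwin, Goetz, Peres and Rodrigues [AGPR] introduced the embedding problem, proved necessary conditions, and gave numerical evidence for non-trivial embeddings.

To my knowledge, the only previous proof of the theorem is that of [PR]. It builds polygonal curves with a "breaking operator", together with two doubly indexed families of isometries. A nested induction over the Rauzy steps shows that the two families agree and that the polygons are "quasi-embeddings". A limit is then taken. The argument takes thirteen lemmas and four intermediate theorems.

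### What is new

The main contribution is the proof. Identify $v\in\mathbb R^{\mathcal A}$ with the function on $I$ equal to $v_\alpha$ on $I_\alpha$. If $\gamma'=e^{i\psi}$ and $\theta=v\bmod 2\pi$, then differentiating $\gamma\circ f=T\circ\gamma$ gives, modulo $2\pi$,
$$\psi\circ f-\psi=v. \tag{1}$$
The translations $\eta_\alpha$ have disappeared, and with them the problem of making the rotated pieces of curve fit together. We solve (1) in Lemma 1, integrate in Lemma 2, and exclude arcs in Lemma 3.

No lemma of [PR] is used. Our only inputs are the standard facts in Section 2, all of which [PR] also relies on. We do not need four of its other inputs:

- simplicity of the Lyapunov spectrum [AV];
- the growth estimate of [MMY1];
- the identification of the most contracted Oseledets direction;
- Rauzy induction for PWIs [AGPR].

The conclusion is also slightly stronger. We exhibit a member of $\mathcal F_\theta$ with convex atoms, we exclude arcs and segments everywhere on the curve, and in Section 4 we improve Lipschitz to $C^1$.

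### Credit for the ingredients

The solvability of (1) for stable vectors is known; see Marmi, Moussa and Yoccoz [MMY1, MMY2]. We give a direct proof, based on the decomposition of orbits into return paths used there and by Zorich [Z2]. Integrating $e^{i\psi}$ is the imaginary counterpart of integrating $e^{\psi}$, a standard way of conjugating an IET to an affine one; compare Camelier and Gutierrez [CG] and Cobo [C]. The cocycle of rotation angles appears in [AGPR, §4], where it gives a necessary condition for an embedding.

## 2. Standard facts about interval exchanges

**Dense orbits** (Keane [K]). For almost every $\lambda$, the map $f$ satisfies *Keane's condition*: $f^m(a_\alpha)\ne a_\beta$ whenever $m\ge1$ and $a_\beta\neq0$. Every forward orbit is then dense. We assume this condition from now on.

**Induction** ([Ve, Z1]; see the survey [Vi]). Rauzy–Veech induction, with Zorich's acceleration, gives intervals
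$$I=I^0\supset I^1\supset\cdots,\qquad I^n=[0,\ell_n),\qquad \ell_n\to0 .$$
The first return map $f_n$ of $f$ to $I^n$ exchanges $d$ intervals $I^n_\alpha$, and the return time on $I^n_\alpha$ is a constant $r^n_\alpha$. The *floors* $f^j(I^n_\alpha)$, for $\alpha\in\mathcal A$ and $0\le j<r^n_\alpha$, partition $I$. Each floor is an interval of the form $[a,b)$ contained in a single $I_\beta$.

For $x\in I^n_\alpha$, call $(f^jx)_{0\le j<r^n_\alpha}$ a *return path of level $n$*. The return path of level $n+1$ that starts at $x\in I^{n+1}_\alpha$ visits $I^n_\beta$ a number of times $Z_n(\alpha,\beta)$ that does not depend on $x$. The matrix $Z_n$ belongs to $SL(d,\mathbb Z)$.

Put $B_0=\mathrm{Id}$ and $B_n=Z_{n-1}\cdots Z_0$. Cutting return paths of level $n+1$ into return paths of level $n$ gives, by induction,
$$\sum_{0\le j<r^n_\alpha}v(f^jx)=(B_nv)_\alpha\qquad(x\in I^n_\alpha,\ v\in\mathbb R^{\mathcal A}). \tag{2}$$

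**Lyapunov exponents** (Zorich [Z1], Forni [F]). The matrices $B_n$ form a cocycle over the renormalization map, which sends $f$ to $f_1$, both taken up to scale. On each Rauzy class, this map preserves an ergodic probability measure equivalent to Lebesgue measure, for which $\log\|Z_0\|$ is integrable [Z1]. The cocycle has exactly $g$ negative Lyapunov exponents, counted with multiplicity [F]. By the theorems of Birkhoff and Oseledets, for almost every $\lambda$,
$$\frac1n\log\|Z_n\|\to0,\qquad\text{and}\qquad E:=\Big\{v:\ \limsup_{n\to\infty}\frac1n\log\|B_nv\|<0\Big\}\ \text{ has dimension } g. \tag{3}$$
These facts are part of the background quoted in [PR, Theorems 5.2–5.5].

## 3. The proof

For $v\in\mathbb R^{\mathcal A}$ put
$$N(v)=\sum_{n\ge0}\|Z_n\|\,\|B_nv\|\in[0,\infty].$$
The three lemmas below hold for every IET satisfying Keane's condition.

### The tangent angle

**Lemma 1.** *If $N(v)<\infty$, there is a function $\psi:I\to\mathbb R$ that satisfies (1) everywhere and has $|\psi|\le N(v)$. It is a uniform limit of right-continuous step functions, and so is right-continuous.*

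*Proof.* Let $e_n(x)$ be the least $j\ge 0$ with $f^jx\in I^n$, and put
$$u_n(x)=\sum_{0\le j<e_n(x)}v(f^jx).$$
Then $u_0=0$, and $u_n$ is constant on each floor of level $n$.

The quantity $v(x)+u_n(fx)$ is the sum of $v$ along the orbit of $x$, stopped just before its first visit to $I^n$ at a positive time. If $x\notin I^n$, it equals $u_n(x)$. If $x\in I^n_\alpha$, it equals $(B_nv)_\alpha$ by (2), while $u_n(x)=0$. Hence
$$|v+u_n\circ f-u_n|\le\|B_nv\|. \tag{4}$$

The orbit segment $(f^jx)_{e_n(x)\le j<e_{n+1}(x)}$ is a concatenation of return paths of level $n$. If it is not empty, it is a final part of one return path of level $n+1$, because the floors of level $n+1$ cover $I$. Such a path visits $I^n$ at most $\|Z_n\|$ times. So the concatenation has at most $\|Z_n\|$ terms, and (2) gives
$$|u_{n+1}-u_n|\le\|Z_n\|\,\|B_nv\|.$$

Thus $u_n$ converges uniformly, and $\psi=-\lim u_n$ satisfies $|\psi|\le N(v)$. Since $\|Z_n\|\ge1$, we have $\|B_nv\|\to0$. Letting $n\to\infty$ in (4) gives (1). ∎

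### The curve

Suppose that $N(v)<1$. Take $\psi$ from Lemma 1, put $\theta=v\bmod 2\pi$, and define
$$\gamma(x)=\int_0^x e^{i\psi(t)}\,dt,\qquad T_\alpha(z)=e^{iv_\alpha}\big(z-\gamma(a_\alpha)\big)+\gamma(fa_\alpha).$$
Let $\mathcal F_\theta$ be the family of all PWIs $(X,T)$ such that, for every $\alpha$, we have $X_\alpha\supset\gamma(I_\alpha)$ and $T=T_\alpha$ on $X_\alpha$.

**Lemma 2.** *The family $\mathcal F_\theta$ is non-empty, and $\gamma$ is an isometric embedding of $f$ in each of its members. The curve $\gamma(I)$ is an invariant Lipschitz graph.*

*Proof.* The map $\gamma$ is $1$-Lipschitz and $|\gamma'|=1$ almost everywhere, so $\gamma|_{[0,x]}$ has length $x$. Since $|\psi|<1<\pi/3$,
$$\operatorname{Re}\gamma(y)-\operatorname{Re}\gamma(x)=\int_x^y\cos\psi(t)\,dt\ \ge\ \frac{y-x}{2}\qquad(x<y).$$
Hence $\gamma$ is a homeomorphism onto the graph of a Lipschitz function.

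On $I_\alpha$ the map $f$ is a translation, and $\psi\circ f=\psi+v_\alpha$ by (1). So for $x\in I_\alpha$,
$$\gamma(fx)-\gamma(fa_\alpha)=\int_{a_\alpha}^x e^{i\psi(ft)}\,dt=e^{iv_\alpha}\big(\gamma(x)-\gamma(a_\alpha)\big).$$
That is, $\gamma(fx)=T_\alpha(\gamma(x))$. Therefore every $(X,T)\in\mathcal F_\theta$ satisfies $\gamma\circ f=T\circ\gamma$, and $T(\gamma(I))=\gamma(f(I))=\gamma(I)$.

Finally, cut $\mathbb C$ along the $d-1$ vertical lines through the points $\gamma(a_\alpha)$ with $a_\alpha\ne0$, and assign each line to the piece on its right. The $d$ pieces are convex. Since $\operatorname{Re}\gamma$ is strictly increasing, they can be labelled $X_\alpha$ so that $X_\alpha\supset\gamma(I_\alpha)$. Setting $T=T_\alpha$ on $X_\alpha$ gives a member $(\mathbb C,T)$ of $\mathcal F_\theta$. ∎

### Non-triviality

**Lemma 3.** *If $\gamma(I)$ contains a line segment or a circle arc, then $v\in\mathbb R\tau$.*

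*Proof.* Since $\gamma$ is a length-preserving homeomorphism onto its image, there is an open interval $J\subset I$ on which $\gamma$ traces a segment or an arc at unit speed. Thus $\gamma'(x)=e^{i(cx+b)}$ on $J$ for some real $b$ and $c$, with $c=0$ for a segment.

As $\psi$ is right-continuous, $e^{i\psi}$ is the right derivative of $\gamma$ at every point. As $|\psi|<1$, on $J$ the function $\psi$ is the principal argument of $e^{i(cx+b)}$ and is continuous. So
$$\varphi(x):=\psi(x)-cx$$
is constant on $J$. Put $w=v-c\tau$. By (1) and the identity $f(x)-x=\tau(x)$,
$$\varphi\circ f-\varphi=w\quad\text{on } I. \tag{5}$$

The orbit of $0$ is dense, so $f^k(0)\in J$ for some $k\ge0$. The $I_\alpha$ are open on the right. So for small $\varepsilon>0$, the points of $[0,\varepsilon)$ visit the same intervals $I_\alpha$ as $0$ does during $k$ steps, and land in $J$. Hence
$$\varphi=\varphi\circ f^k-\sum_{0\le j<k}w\circ f^j$$
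is constant on $[0,\varepsilon)$.

Choose $n$ with $I^n\subset[0,\varepsilon)$. For each $\alpha$ and $x\in I^n_\alpha$, equations (2) and (5) give
$$(B_nw)_\alpha=\varphi(f_nx)-\varphi(x)=0 .$$
Since $B_n$ is invertible, $w=0$. Thus $v=c\tau$. ∎

### Proof of the Theorem

Take $\lambda$ for which Keane's condition and (3) hold. For $v\in E$, the terms of the series $N(v)$ decay exponentially. So $N$ is a norm on the finite-dimensional space $E$, and there is $\delta\in(0,1]$ such that $N(v)<1$ whenever $v\in E$ and $\|v\|<\delta$.

Since $\dim E=g\ge2$, the set $\{v\in E\setminus\mathbb R\tau:\|v\|<\delta\}$ is non-empty and open in $E$. Reduction modulo $2\pi$ embeds the cube $\{\|v\|<1\}$ in $\mathbb T^{\mathcal A}$. Hence $\mathcal W$ is a $g$-dimensional submanifold, and each $\theta\in\mathcal W$ comes from exactly one such $v$.

Let $\gamma_\theta$ be the corresponding map $\gamma$. Lemma 2 gives (a) and shows that $\mathcal F_\theta$ is non-empty. Lemma 3 gives (b). ∎

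## 4. Complements

Nothing in this section is needed for the Theorem. We keep the notation of Section 3, with $N(v)<1$.

### Regularity

**Proposition.** *The map $\gamma$ is $C^1$. If $v\notin\mathbb R\tau$, it is not $C^2$ on any open interval.*

*Proof.* Since $\psi$ is a uniform limit of step functions, the jump $s(x)=\psi(x)-\psi(x^-)$ exists at every $x>0$. For the same reason, for each $\varepsilon>0$ only finitely many points have $|s|>\varepsilon$.

Let $D=\{a_\alpha:\alpha\in\mathcal A\}$. If $x\notin D$, then near $x$ the map $f$ is a translation and $v$ is constant. So $fx>0$, and $s(fx)=s(x)$ by (1).

Fix $x>0$. If $\{f^kx:k\ge0\}$ meets $D$, its first point in $D$ is non-zero, and Keane's condition then shows that $\{f^{-k}x:k\ge1\}$ misses $D$. So one of these two infinite half-orbits misses $D$, and $s$ equals $s(x)$ all along it. This forces $s(x)=0$. Thus $\psi$ is continuous and $\gamma$ is $C^1$.

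Suppose that $\gamma$ is $C^2$ on an open interval $J$, so that $\psi$ is $C^1$ there. If $x$ and $f^kx$ both lie in $J$, differentiate the identity $\psi\circ f^k-\psi=\sum_{0\le j<k}v\circ f^j$ from the right at $x$. This gives $\psi'(f^kx)=\psi'(x)$. Orbits are dense, so $\psi'$ is constant on $J$, and $\gamma(J)$ is a segment or an arc. By Lemma 3, $v\in\mathbb R\tau$. ∎

### The curves are those of Peres and Rodrigues

Suppose that $f$ is ergodic, as it is for almost every $\lambda$ [M, Ve]. Let $\tilde\gamma$ be any isometric embedding of $f$ in a PWI with rotation vector $v\bmod2\pi$. Then $\tilde\gamma$ is Lipschitz, and almost everywhere $|\tilde\gamma'|=1$ and $\tilde\gamma'\circ f=e^{iv}\tilde\gamma'$.

By (1), the function $e^{-i\psi}\tilde\gamma'$ is $f$-invariant, hence almost everywhere constant. So $\tilde\gamma$ is $\gamma$ followed by a rigid motion. In particular, for small $v\in E\setminus\mathbb R\tau$, part (b) and the Proposition apply to the curves constructed in [PR].

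### An explicit example

The facts about Lyapunov exponents serve only to supply vectors with $N(v)<\infty$. For a self-similar IET, linear algebra does this instead.

Take the genus $2$ permutation that reverses four intervals. The Rauzy moves of types $0,0,1,0,1,1,0,1$, in the convention of [PR], form a loop also used by Sinai and Ulcigrai [SU]. It consists of six Zorich steps and has the primitive matrix
$$M=\begin{pmatrix}1&1&0&2\\1&2&0&3\\1&0&2&2\\1&0&1&2\end{pmatrix}.$$
Let $\lambda$ be a positive eigenvector of the transpose of $M$. The induction then repeats this loop forever, which implies Keane's condition (see [Vi]). The sequence $Z_n$ is periodic, and $B_{6n}=M^n$.

The characteristic polynomial of $M$ is $t^4-7t^3+13t^2-7t+1$. Its roots satisfy $t+t^{-1}=(7\pm\sqrt5)/2>2$, so two of them lie in $(0,1)$. Hence $N$ is finite on the plane $E$ spanned by the two corresponding eigenvectors. Lemmas 1–3 now give the conclusion of the Theorem for this IET, with no ergodic theory.
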